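\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Fractional-linear integrals of geodesic flows and pencils of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Agafonov and Alves: a nonempty space of fractional-linear integrals of the geodesic flow on a surface has dimension 5 when the gaussian curvature is constant, and dimension 3 otherwise. The key observation is that a scalar M\"obius invariant of the integral solves a $3\times3$ quadratic eigenvalue problem determined by the metric. We also obtain their criterion in terms of geodesic 4-webs by counting the roots of a cubic form.
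\end{abstract}

\section{Introduction}

Counting the integrals of a given algebraic type is an old problem in the theory of geodesic flows on surfaces. Integrals linear in momenta correspond to Killing fields, and quadratic ones were treated by Koenigs \cite{Koe}. Rational integrals were studied by Kozlov \cite{Koz}. The simplest of them are fractional-linear, and explicit metrics admitting such integrals were constructed by Agapov and Shubin \cite{AS}.

Agafonov and Alves \cite{AA} proved two results on fractional-linear integrals. First, if there are any, they form a space of dimension 3 or 5, and dimension 5 characterizes constant curvature. Second, they exist exactly when there is a geodesic 4-web whose tangent directions have constant cross-ratio. The proof of the first result passes to complex null coordinates and eliminates unknowns from the compatibility conditions, treating separately the cases where a denominator vanishes. The second result is verified by a coordinate computation.

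Kruglikov \cite{Kru} gave another proof of the first result, using relative Killing vectors. He described the constant curvature case through Killing fields. For non-constant curvature he derived an equation of degree six, which bounds the number of M\"obius orbits by six. His argument is stated for analytic metrics and relies in part on computer algebra.

Closely related work concerns connections with skew-symmetric Ricci tensor. Their link with fractional-linear integrals goes back to Norden (see \cite{Der}), and Kry\'nski \cite{Kry} identified them with pencils of foliations. Randall \cite{Ran} studied when a projective class contains such a connection. Up to notation, our equations (\ref{dA}), (\ref{dF}) and (\ref{F2}) are in his paper, and their coordinate forms are in \cite{AA}. To reach polynomial equations for the unknown $F$, he differentiates (\ref{F2}) in one distinguished direction and then splits into two cases.

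The proof below is shorter for two reasons. We represent an integral by a pencil of vector fields, so that (\ref{dA}) and (\ref{dF}) follow from one curvature identity applied twice. We then observe that (\ref{F2}) and its full gradient already form an eigenvalue problem for $F$. This replaces the elimination: nothing is divided by an invariant of the metric, and no degenerate cases arise. The pencil also gives the web criterion in a few lines. No result of the papers cited above is used.

We work with smooth germs at a point $o$ of a Riemannian surface, represented on a small oriented disc $S$ about $o$. In particular, constant curvature means constant near $o$.

\section{Fractional-linear integrals and pencils}

Let $\ip{\cdot}{\cdot}$ be the metric, $\nabla$ its Levi-Civita connection, $K$ the gaussian curvature, and $J$ the rotation by $\pi/2$, so that $\nabla J=0$. The metric identifies momenta with velocities $v$. A fractional-linear function is a ratio of two pointwise independent linear forms in $v$, and we write it as
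\begin{equation}\label{I}
I(v)=\frac{\ip{JU}{v}}{\ip{JV}{v}}\in\mathbb{R}\cup\{\infty\},\qquad \ip{JU}{V}=\pm1 .
\end{equation}
The normalization is achieved by multiplying the vector fields $U,V$ by a common function, and it fixes them up to a common sign. We call $I$ an {\it integral} if it is constant along geodesics.

\begin{definition}
The pencil of $I$ is the two-dimensional space $\mathcal P$ of vector fields $Z=\lambda U+\mu V$ with constant $\lambda,\mu\in\mathbb R$.
\end{definition}

Evaluation at any point identifies $\mathcal P$ with the tangent plane. The M\"obius group $PGL_2(\mathbb R)$ acts on integrals by composition, and the action is free because $I$ takes all values. It amounts to changing the basis $U,V$ of $\mathcal P$. Thus every orbit has dimension 3, and two integrals lie in one orbit exactly when their pencils coincide.

\begin{lemma}\label{geod}
The function (\ref{I}) is an integral if and only if $\ip{JZ}{\nabla_ZZ}=0$ for all $Z\in\mathcal P$.
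\end{lemma}
{\it Proof:} The condition says that the trajectories of all nonzero $Z\in\mathcal P$ are unparametrized geodesics. The level $I=c$ consists of the vectors parallel to $U-cV$ (to $V$ if $c=\infty$). So if $I$ is an integral, a geodesic tangent to $Z$ at one point stays tangent to $Z$, and the condition holds. Conversely, any geodesic is tangent to some nonzero $Z\in\mathcal P$ at its initial point. Under the condition it follows the trajectory of $Z$, where $I$ is constant.
\hfill $\Box$

\section{Differential invariants of a pencil}

From now on $\mathcal P$ is the pencil of an integral.

\begin{lemma}\label{lemA}
There is a unique vector field $A$ such that, for all $Z\in\mathcal P$ and all tangent vectors $v$,
\begin{equation}\label{dZ}
\nabla_vZ=\tfrac12\ip{A}{v}Z-\ip{A}{Z}v .
\end{equation}
\end{lemma}
{\it Proof:} Fix a point and regard $(v,Z)\mapsto\nabla_vZ$ as a bilinear map on the tangent plane. By Lemma \ref{geod} the quadratic map $\nabla_ZZ=(Q_1,Q_2)$ satisfies $Z_1Q_2=Z_2Q_1$, so $\nabla_ZZ=\ell(Z)Z$ for a linear form $\ell$. Then $\nabla_vZ-\ell(v)Z$ is skew in $v,Z$. In dimension two it therefore equals
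$$
\ip{Jv}{Z}JA=\ip{A}{v}Z-\ip{A}{Z}v
$$
for some vector $A$. Thus $\nabla_vZ=\rho(v)Z-\ip{A}{Z}v$ with $\rho$ linear. Since the area $\ip{JU}{V}$ is constant, the map $Z\mapsto\nabla_vZ$ has zero trace, that is, $2\rho(v)=\ip{A}{v}$. Finally, (\ref{dZ}) gives $\operatorname{div}Z=-\frac32\ip{A}{Z}$, so $A$ is unique and smooth.
\hfill $\Box$\\

For a positive orthonormal frame $e_1,e_2$ write $\nabla_i=\nabla_{e_i}$ and $\curl Y=\ip{\nabla_1Y}{e_2}-\ip{\nabla_2Y}{e_1}$. Put
$$
F=\tfrac12\curl A,\qquad G=\grad K .
$$
Both $A$ and $F$ depend only on the M\"obius orbit of the integral. Their derivatives are obtained from the following form of the Ricci identity.

\begin{lemma}\label{ricci}
Let vector fields $Y,B$ and functions $f,h$ satisfy $\nabla_vY=\ip{B}{v}Y+fv+hJv$ for all $v$. Then
\begin{equation}\label{ric}
(\curl B)Y+J(\grad f-fB)-(\grad h-hB)=-KJY .
\end{equation}
\end{lemma}
{\it Proof:} Choose the frame with $\nabla e_i=0$ at a given point. There $\nabla_1\nabla_2Y-\nabla_2\nabla_1Y=-KJY$. On the other hand, $w_1e_2-w_2e_1=Jw$ for every vector $w$, so by the hypothesis the same commutator equals
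$$
(\curl B)Y+(B_2\nabla_1Y-B_1\nabla_2Y)+J\grad f+J^2\grad h .
$$
The middle term is $-(f+hJ)JB=-fJB+hB$.
\hfill $\Box$

\begin{lemma}\label{system}
The invariants $A$ and $F$ satisfy
\begin{align}
\nabla_vA&=\ip{A}{v}A+Kv+FJv,\label{dA}\\
\grad F&=3FA+JG.\label{dF}
\end{align}
\end{lemma}
{\it Proof:} By (\ref{dZ}), Lemma \ref{ricci} applies with $Y=Z$, $B=\frac12A$, $f=-\ip{A}{Z}$, $h=0$. It gives $\grad f-fB=FJZ-KZ$, or
$$
\ip{\grad f-fB}{v}=-\ip{Kv+FJv}{Z}.
$$
Differentiating $f$ directly with the help of (\ref{dZ}), we find
$$
\ip{\grad f-fB}{v}=-\ip{\nabla_vA}{Z}+\ip{A}{v}\ip{A}{Z}.
$$
The value of $Z$ at a point is arbitrary, so (\ref{dA}) follows.

By (\ref{dA}), Lemma \ref{ricci} applies again with $Y=B=A$, $f=K$, $h=F$. Now (\ref{ric}) reads $2FA+JG-KJA-\grad F+FA=-KJA$, which is (\ref{dF}).
\hfill $\Box$

\begin{corollary}\label{onepoint}
If two integrals on $S$ have the same values of $A$ and $F$ at one point, they lie in one M\"obius orbit.
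\end{corollary}
{\it Proof:} Along any path, (\ref{dA}) and (\ref{dF}) are a system of ordinary differential equations for $(A,F)$, so the two fields $A$ agree on $S$. In the same way (\ref{dZ}) shows that members of the two pencils which agree at one point agree on $S$. Hence the pencils coincide.
\hfill $\Box$

\section{M\"obius orbits and the dimension of the space of integrals}

Take the curl of (\ref{dF}). We have $\curl\grad F=0$, $\curl JG=\operatorname{div}G=\Delta K$, and
$$
\curl(FA)=F\curl A+\ip{J\grad F}{A}=2F^2-\ip{A}{G}.
$$
Therefore
\begin{equation}\label{F2}
2F^2=\ip{A}{G}-\tfrac13\Delta K .
\end{equation}

\begin{proposition}\label{six}
At any given point of $S$, the invariants $F$ of all fractional-linear integrals take at most six values.
\end{proposition}
{\it Proof:} Take the gradient of (\ref{F2}), using (\ref{dF}) on the left, and (\ref{dA}) and the symmetry of the Hessian $\nabla G$ on the right:
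$$
12F^2A+4FJG=\ip{A}{G}A+KG-FJG+\nabla_AG-\tfrac13\grad\Delta K .
$$
By (\ref{F2}) we have $\ip{A}{G}A=2F^2A+\frac13(\Delta K)A$, hence
\begin{equation}\label{F2A}
10F^2A=-5FJG+\nabla_AG+\tfrac13(\Delta K)A+KG-\tfrac13\grad\Delta K .
\end{equation}
The right-hand sides of (\ref{F2}) and (\ref{F2A}) are affine in $F$ and in the components $A_1,A_2$ of $A$. So at the given point the column $w=(1,A_1,A_2)^T$ satisfies
$$
F^2w=FMw+Nw,
$$
where the $3\times3$ matrices $M,N$ do not depend on the integral. Since $w\ne0$, the value of $F$ is a root of the monic sextic $\det(t^2\,\mathrm{Id}-tM-N)$.
\hfill $\Box$

\begin{theorem}\label{dim}
The space of fractional-linear integrals, if nonempty, has dimension 3 precisely when $K$ is not constant, and dimension 5 precisely when $K$ is constant. In the first case it consists of at most six M\"obius orbits. In the second case it is an open subset of $\mathbb{RP}^5$, formed by ratios of linear integrals.
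\end{theorem}
{\it Proof:} Let $K$ be non-constant, and suppose that seven integrals, defined on a common disc $S$, lie in distinct orbits. Denote their invariants by $A^i,F^i$. The open set $\Omega=\{G\ne0\}\subset S$ is nonempty.

We claim that for $i\ne j$ the functions $F^i,F^j$ cannot agree on a nonempty open subset of $\Omega$. Indeed, by (\ref{dF}) such a subset would contain a point with $F^i\neq0$. At that point (\ref{dF}) would give $A^i=A^j$, contrary to Corollary \ref{onepoint}.

Thus the finitely many open sets $\{F^i\ne F^j\}\cap\Omega$ are dense in $\Omega$ and have a common point. There the seven values $F^i$ are distinct, which contradicts Proposition \ref{six}. So there are at most six orbits, each of dimension 3.

Now let $K$ be constant. Then $F=0$ by (\ref{F2}), so $A=2\grad\varphi$ for some function $\varphi$. For $Z\in\mathcal P$, equation (\ref{dZ}) gives
$$
\nabla_v\left(e^{-\varphi}JZ\right)=-e^{-\varphi}\ip{A}{Z}Jv .
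$$
This is orthogonal to $v$, so $e^{-\varphi}JZ$ is a Killing field. By (\ref{I}), we get $I=\ip{X}{v}/\ip{X'}{v}$ with Killing fields $X,X'$ independent at $o$. Conversely, every such ratio is an integral.

For constant curvature, the germs of Killing fields form a three-dimensional space, and their values at $o$ span the tangent plane. So the pairs $(X,X')$ independent at $o$ fill a nonempty open cone in $\mathbb R^6$. Two pairs give the same ratio exactly when they differ by a common functional factor $c$. This factor is constant: if $X$ and $cX$ are both Killing, then $dc(v)\ip{X}{v}=0$ for all $v$, and $X\neq0$ forces $dc=0$. Hence the integrals form a nonempty open subset of $\mathbb{RP}^5$.
\hfill $\Box$

\section{Geodesic 4-webs with constant cross-ratio}

\begin{definition}
A Nakai 4-web consists of four pairwise transversal foliations whose tangent directions have constant cross-ratio. It is geodesic if all its leaves are geodesics.
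\end{definition}

As in \cite{AA}, parallelizable webs are allowed. The next proof combines two known ideas: a web with constant cross-ratio lies in a pencil \cite{Nak}, and four geodesic foliations determine all geodesics (see \cite{GL}).

\begin{theorem}
A surface carries a geodesic Nakai 4-web if and only if its geodesic flow has a fractional-linear integral.
\end{theorem}
{\it Proof:} Given an integral (\ref{I}), take four distinct constants $c_i$. By Lemma \ref{geod} the trajectories of the fields $U-c_iV$ form a geodesic 4-web. Its cross-ratio is that of the $c_i$.

Conversely, given a geodesic Nakai 4-web, choose nonvanishing fields $U,V$ tangent to the first two foliations. Scale them so that $U+V$ is tangent to the third and $\ip{JU}{V}=\pm1$. The fourth foliation is tangent to $U+rV$, where $r$ is the cross-ratio of the suitably ordered directions and hence is constant.

For $Z=\lambda U+\mu V$, the value of $\ip{JZ}{\nabla_ZZ}$ at any point is a cubic form in $(\lambda,\mu)$. It has the four distinct roots $[1:0]$, $[0:1]$, $[1:1]$, $[1:r]$, so it vanishes identically. By Lemma \ref{geod} the function (\ref{I}) is an integral.
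\hfill $\Box$

\section{Concluding remarks}

The bound six in Theorem \ref{dim} can be lowered to four. From (\ref{F2}) and (\ref{F2A}) one reads off
$$
\operatorname{rank}M\le1,\quad \operatorname{tr}M=0,\quad
\operatorname{tr}N=-\tfrac16\Delta K+\tfrac1{10}\cdot\tfrac53\Delta K=0,\quad
\operatorname{tr}MN=-\tfrac14\ip{JG}{G}=0 .
$$
Hence the sextic has the form $t^6+c_2t^2+c_1t+c_0$, as does the one in \cite{Kru}. Its second derivative has at most two distinct real roots, so by Rolle's theorem it has at most four.

The bound cannot be lowered to one. For $y>1$ put $W=1-y^{-2}$ and consider the metric $dx^2/W+dy^2/W^2$, whose curvature is $K=2y^{-6}-3y^{-4}$. Conservation of the energy and of $\dot x/W$ shows that $(y')^2+W$ is constant along geodesics $y(x)$. They therefore satisfy the Ermakov equation $y''=-y^{-3}$. The functions $u_\pm=(yy'\pm1)/y^2$ then satisfy $u_\pm'=-u_\pm^2$, so
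$$
I_\pm=x-\frac1{u_\pm}=x-\frac{y^2\,dx}{y\,dy\pm dx}
$$
are two different fractional-linear integrals. Both take the value $x$ on $\partial_y$, so a M\"obius transformation relating them would be the identity. They thus lie in different orbits, which answers negatively the uniqueness question Q1 of \cite{Kru}. Since $\partial_x$ is a Killing field, the example is also an exception to Theorem 3 in the arXiv version of \cite{Kru}, which excludes such integrals on surfaces of revolution of non-constant curvature.

\end{document}
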